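\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\slem}{sl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Wr}{Wr}

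\title{A criterion for product formulas of dilated Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han evaluated the dilated Hankel determinant $\det(a_{2i+j})$ as a product for
a list of classical sequences. He asked for a criterion behind the list, and
for examples with a step $r\ge3$. For every $r\ge2$ we find all power series
$f$ whose determinants $\det(f^{(ri+j)}(x))_{0\le i,j<n}$ are products of
powers of finitely many fixed functions of $x$. Nothing is assumed about the
dependence of the exponents on $n$. The property is decided by the first $r+2$
determinants. Apart from powers of a linear function, solutions exist only for
$r=2,3,4,6$; they are Gaussian, trigonometric or elliptic, and we evaluate all
of them. Han's Gaussian, Springer and elliptic theorems are special cases. We
also extend his secant evaluation to the Euler polynomials of arbitrary order,
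and his Euler, Bessel and reciprocal-sine evaluations to every step.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\mathbf a=(a_0,a_1,\dots)$ be a complex sequence with exponential
generating function $f(x)=\sum a_mx^m/m!$. For $r\ge1$ its \emph{$r$-step
Hankel determinant} is
$$
H_n^{[r]}=\det\bigl(a_{ri+j}\bigr)_{0\le i,j<n}.
$$
The case $r=1$ is classical, and $r=2$ is the \emph{dilated} determinant of Han
\cite{Han}. Using six different methods, Han found product formulas for
$H_n^{[2]}$ for about a dozen families. He asked for a criterion that
characterises the sequences with such a formula \cite[Problem~30.1]{Han}. He
also asked whether, for $r\ge3$, there is any example besides the Beta family
$a_m=\rho^m(\alpha)_m/(\beta)_m$ \cite[Problem~30.2]{Han}.

The first question needs a parameter, because the values $H_n^{[r]}$ alone
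carry no structure. Indeed $H_n^{[r]}$ equals $a_{(r+1)(n-1)}H_{n-1}^{[r]}$
plus a polynomial in earlier terms. So any nonzero values can be prescribed,
even after all $a_m$ with $r+1\nmid m$ have been fixed. Every sequence comes
with a natural parameter, namely the point at which $f$ is expanded. This is
the parameter $c$ of Han's Gaussian family $e^{cx+x^2/2}$ and the parameter
$\arctan t$ of his Springer family $(\cos x-t\sin x)^{-s}$. We therefore study
\begin{equation}\label{eq:W}
W_n=W_n(f)=\det\bigl(f^{(ri+j)}(x)\bigr)_{0\le i,j<n},
\qquad W_0=1,\qquad W_n|_{x=0}=H_n^{[r]} .
\end{equation}
This is the Wronskian of $f,f^{(r)},\dots,f^{(rn-r)}$. Some $W_n$ vanishes
identically if and only if $f$ is an exponential polynomial, and we exclude
that case.

\begin{Definition}\label{def:product}
A series $f\in\CC[[x]]$, not an exponential polynomial, is \emph{of product
type} for the step $r$ if there are finitely many functions $g_1,\dots,g_k$ and
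complex numbers $c_n,e_j(n)$ such that
$$
W_n=c_n\,g_1^{e_1(n)}\cdots g_k^{e_k(n)}\qquad\text{for all }n .
$$
Formally, this means that the series $W_n'/W_n$ span a finite-dimensional
vector space over $\CC$.
\end{Definition}

The exponents are arbitrary; they might involve $\lfloor n/2\rfloor$, or follow
no pattern at all. The definition is thus the analogue for functions of having
no sporadic prime factors.

\medskip
\noindent\emph{Results.}
Our main theorem determines all series of product type. In
Table~\ref{tab:list}, $\sn,\cn,\dn$ are Jacobi's functions of modulus $k$, with
$k^2\ne0,1$. Dixon's functions are given by $\sm'=\cm^2$, $\cm'=-\sm^2$,
$\sm(0)=0$, $\cm(0)=1$. The lemniscatic sine satisfies
$(\slem')^2=1-\slem^4$, and $\wp$ is the Weierstrass function with
$(\wp')^2=4\wp^3-4$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cllllll}
\hline
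$r$ & $F$ & exponents & $\sigma$ & $u$ & $(u')^r=P(u)$ & $g$\\
\hline
any & $(1-x)^{-\sigma}$ & & free & $(1-x)^{-r}$ & $r^ru^{r+1}$ & $u'$\\
$2$ & $\sin^ax/\cos^\sigma x$ & $a\le1$ & free & $\tan^2x$ & $4u(1+u)^2$ & $u'$\\
$2$ & $\sn^a\cn^b\dn^c$ & $a,b,c\le1$ & $a+b+c$ & $\sn^2$ & $4u(1-u)(1-k^2u)$ & $k^2u'$\\
$3$ & $\sm^a\cm^b$ & $a,b\le2$ & $a+b$ & $\sm^3$ & $3^3u^2(1-u)^2$ & $u'$\\
$4$ & $\slem^a(\slem')^b$ & $a\le3,\ b\le1$ & $a+2b$ & $\slem^4$ & $4^4u^3(1-u)^2$ & $u'$\\
$6$ & $\wp^a(\wp')^b$ & $a\le2,\ b\le1$ & $2a+3b$ & $\wp^3$ & $6^6u^4(u-1)^3$ & $u'$\\
\hline
\end{tabular}
\vspace{6pt}
\caption{The non-Gaussian functions of product type. Here $a,b,c$ are
nonnegative integers, and $\sigma\notin\{0,-1,-2,\dots\}$ in every row.}
\label{tab:list}
\end{table}

\begin{Theorem}[criterion and classification]\label{thm:main}
Let $r\ge2$ and let $f\in\CC[[x]]$ not be an exponential polynomial. The
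following are equivalent.
\begin{enumerate}
\item[\rm(i)] $f$ is of product type for the step $r$.
\item[\rm(ii)] $W_n$ is a constant multiple of $f^n(W_2/f^2)^{\binom n2}$ for
$3\le n\le r+2$.
\item[\rm(iii)] $f(x)=\kappa F(\beta x+\xi)$ with constants $\kappa,\beta\ne0$
and $\xi$, where either $F$ is listed in Table~\ref{tab:list} for this $r$, or
$r=2$ and $F=x^ae^{x^2/2}$ with $a\in\{0,1\}$.
\end{enumerate}
For the functions of the table and for the two Gaussian functions,
respectively,
\begin{equation}\label{eq:main}
W_n(F)=F^n\,g^{\binom n2}\prod_{i=0}^{n-1}i!\,(\sigma)_{ri},
\qquad\qquad
W_n(F)=F^n\,(2x)^{\binom n2}\prod_{i=0}^{n-1}i!\,.
\end{equation}
\end{Theorem}

Here $(\sigma)_m=\sigma(\sigma+1)\cdots(\sigma+m-1)$. The passage from $F$ to
$f$ is $W_n(f)(x)=\kappa^n\beta^{(r+1)\binom n2}W_n(F)(\beta x+\xi)$. The
theorem and its two complements relate to \cite{Han} as follows.
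\begin{itemize}
\item Formula \eqref{eq:main} contains Theorems 5.1, 6.1, 16.1, 17.1 and 19.1
of \cite{Han}: the Gaussian family and its shift, the Springer family and its
derivative, and the elliptic Euler family. The classification shows that
nothing further of this kind exists outside the list.
\item For $r\ge3$, functions of product type other than $(1-x)^{-\sigma}$ exist
\emph{exactly} when $r\in\{3,4,6\}$. For example, the pseudo-factorials
$1,-1,-2,2,16,-40,\dots$ of \cite{BF} have
$H_n^{[3]}=3^{\binom n2}\prod_{i<n}i!\,(3i)!$.
\item The \emph{Euler polynomial family} $e^{tx}\sec^\sigma x$ has a product
formula at $x=0$ (Theorem~\ref{thm:euler}). Its limit $t\to0$ is Han's secant
family, which underlies his proof of the Chapoton--Han conjecture.
\item The \emph{Wilson family} has a product formula at $x=0$ for every $r$
(Theorem~\ref{thm:wilson}). For $r=2$ it contains Han's Euler, Bessel and
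reciprocal-sine families. For $r\ge3$ it answers \cite[Problem~30.2]{Han}
affirmatively.
\end{itemize}

\medskip
\noindent\emph{Earlier work.}
For $r=1$ the $W_n$ are tau functions of the Toda chain. Nakamura and Zhedanov
\cite{NZ} showed that its solutions with separated variables correspond to
Meixner's orthogonal polynomials of Sheffer type. Separation of variables is
the hypothesis there; here it is the conclusion of Theorem~\ref{thm:rigid},
which holds for $r=1$ as well. The way $(d/dx)^r$ acts on powers of an elliptic
function is the source of the continued fractions of Stieltjes and Rogers for
$r=2$, and of Conrad and Flajolet \cite{CF} for $r=3$. Those fractions concern
expansions at points of symmetry and give classical Hankel determinants. The
Wilson evaluation is close to work of Beckermann, Coussement and Van Assche
\cite{BCV}, as explained in Section~\ref{sec:wilson}.

\medskip
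\noindent\emph{Methods.}
The evaluations \eqref{eq:main} follow from a short Wronskian argument, and the
real work is the implication (i)$\Rightarrow$(ii). We first show that the
Darboux chain of $f$ is periodic. A period yields a differential operator whose
adjoint action is nilpotent on $(d/dx)^r$. We borrow the use of such a
commutator condition from the bispectral problem of Duistermaat and Gr\"unbaum
\cite{DG}. It allows an expansion at infinity, and this expansion forces the
period to be one.

\medskip
\noindent\emph{Organisation.}
Section~\ref{sec:prelim} sets up the Wronskians and the Darboux chain.
Sections~\ref{sec:rigid} and~\ref{sec:class} prove Theorem~\ref{thm:main}.
Sections~\ref{sec:euler} and~\ref{sec:wilson} treat the two further families,
Section~\ref{sec:coro} lists explicit evaluations, and Section~\ref{sec:concl}
says what remains open.

\section{Preliminaries}\label{sec:prelim}

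Throughout, $D=d/dx$, $L=D^r$, and a prime denotes $D$.

\subsection{The Wronskian reduction}

\begin{Lemma}\label{lem:wron}
Suppose that $L(fu^k)=f\cdot(\theta_ku^{k+1}+\text{a polynomial in $u$ of degree
$\le k$})$ for all $k\ge0$, with constants $\theta_k$. Then
$$
W_n=f^n\,(u')^{\binom n2}\prod_{i=0}^{n-1}i!\;\theta_0\theta_1\cdots\theta_{i-1}.
$$
\end{Lemma}

\begin{proof}
By induction $L^if=f\cdot(\theta_0\cdots\theta_{i-1}u^i+\text{lower powers})$.
Row operations remove the lower powers. Finally
$\Wr(f,fu,\dots,fu^{n-1})=f^n(u')^{\binom n2}\prod_{i<n}i!$.
\end{proof}

\subsection{The Darboux chain}

Let $\mathbf b=(b_0,b_1,\dots)$ be any sequence in a differential field. Put
$A_0=1$ and $A_n=(D-b_{n-1})\cdots(D-b_0)$. Since $A_n$ is monic of order $n$,
there is a unique expansion
\begin{equation}\label{eq:expand}
A_nL=\sum_{k=-n}^{r}\beta_{n,k}\,A_{n+k},\qquad\beta_{n,r}=1 .
\end{equation}
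We set $\beta_{0,-1}=0$ and $\Phi_n(\mathbf b)=\beta_{n,-1}$. The recurrence
below is a form of the bigraded Toda equations; see \cite{Li}.

\begin{Lemma}\label{lem:chain}
\begin{enumerate}
\item[\rm(a)] For $n\ge0$ and $0\le k\le r$,
\begin{equation}\label{eq:toda}
\beta_{n+1,k-1}-\beta_{n,k-1}=\beta_{n,k}'+(b_{n+k}-b_n)\,\beta_{n,k}.
\end{equation}
\item[\rm(b)] $\Phi_n$ is a universal polynomial in the $b_j$ and their
derivatives. Each of its monomials has at most $r$ factors and contains at
least one differentiation.
\item[\rm(c)] If $b_j=b_0+jd$ for all $j$, then $\Phi_n(\mathbf b)$ is a
polynomial in $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), multiply \eqref{eq:expand} on the left by $D-b_n$ and use
$DA_m=A_{m+1}+b_mA_m$. For (b), give $D$ and each $b_j$ weight one; then
$\Phi_n$ is homogeneous of weight $r+1$. If all $b_j$ are constants, then
$A_nL=LA_n$ and so $\Phi_n=0$. Hence no monomial is free of derivatives.
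Part (c) follows from (a) by summation over $n$, for $k=r,r-1,\dots,0$.
\end{proof}

Now let $f$ be as in \eqref{eq:W}, with all $W_n\ne0$. Put
$$
\psi_n=\frac{W_{n+1}}{W_n},\quad b_n=\frac{\psi_n'}{\psi_n}\quad(n\ge0),\qquad
\lambda_n=\frac{\psi_n}{\psi_{n-1}},\quad
d_n=\frac{\lambda_n'}{\lambda_n}=b_n-b_{n-1}\quad(n\ge1).
$$
In particular $b_0=f'/f$ and $\lambda_1=W_2/f^2=(Lf/f)'$. Let $V_n$ be the
$\CC$-span of $f,Lf,\dots,L^{n-1}f$, with $V_n=0$ for $n\le0$.

\begin{Lemma}\label{lem:band}
For this sequence $\mathbf b$ we have $\ker A_n=V_n$, and for $n\ge1$
\begin{equation}\label{eq:band}
A_nL=\sum_{k=0}^r\beta_{n,k}A_{n+k}+\lambda_nA_{n-1}.
\end{equation}
In particular $\lambda_n=\Phi_n(\mathbf b)$.
\end{Lemma}

\begin{proof}
The monic operator of order $n$ with kernel $V_n$ is
$y\mapsto\Wr(f,\dots,L^{n-1}f,y)/W_n$, and it sends $L^nf$ to $\psi_n$.
Composing it with $D-b_n$ gives the next such operator, so by induction it is
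$A_n$. Apply \eqref{eq:expand} to $f,Lf,\dots,L^{n-1}f$ in turn. This gives
$\beta_{n,k}=0$ for $k\le-2$, and then $\psi_n=\beta_{n,-1}\psi_{n-1}$.
\end{proof}

\section{Rigidity of product formulas}\label{sec:rigid}

\begin{Theorem}\label{thm:rigid}
Let $r\ge1$ and let $f$ be of product type. Then $d_n=d_1$ for all $n\ge1$.
Equivalently, every $W_n$ is a constant multiple of $f^n(W_2/f^2)^{\binom n2}$.
\end{Theorem}

The proof fills this section, in which $f$ is always of product type.
Subsection~\ref{ssec:period} shows that $(d_n)$ is periodic.
Subsection~\ref{ssec:comm} attaches to a period a polynomial $P$ of degree at
most $r+1$, and settles the case of degree $r+1$. The last two subsections
settle the case $\deg P\le r$.

\subsection{Periodicity}\label{ssec:period}

By hypothesis the $b_n$, and hence the $d_n$, lie in a finite-dimensional space
$E\subset\CC((x))$. By \eqref{eq:toda} and descending induction on $k$, the
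elements $\beta_{n,k}$ $(n\ge0)$ span a finite-dimensional space for each
$k=r,\dots,-1$. In particular the $\lambda_n$ lie in a finite-dimensional
space $U$.

\begin{Lemma}\label{lem:finite}
The sequence $(d_n)$ takes finitely many values.
\end{Lemma}

\begin{proof}
Let $Z$ be the set of $d\in E$ for which the linear map
$\lambda\mapsto\lambda'-d\lambda$ is not injective on $U$. It contains every
$d_n$. It is algebraic, being defined by the vanishing of minors. It is also
bounded. Otherwise there are $e_i\in Z$ with $\|e_i\|\to\infty$ and unit vectors
$\mu_i\in U$ with $\mu_i'=e_i\mu_i$. Dividing by $\|e_i\|$ and passing to a
subsequence gives $0=e\mu$ with $e,\mu\ne0$, which is impossible in a field.
A bounded algebraic subset of a complex vector space is finite.
\end{proof}

\begin{Lemma}\label{lem:periodic}
There is $p\ge1$ such that $d_{n+p}=d_n$ for all $n\ge1$.
\end{Lemma}

\begin{proof}
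The vectors $s_n=(\beta_{n,r},\dots,\beta_{n,-1})$, $n\ge0$, span a
finite-dimensional space over $\CC$. In \eqref{eq:toda} we have
$b_{n+k}-b_n=d_{n+1}+\dots+d_{n+k}$. This has two consequences.
\begin{enumerate}
\item[(1)] $s_{n+1}=T_ns_n$, where $T_n$ is a unitriangular matrix of
differential operators that depends only on $d_{n+1},\dots,d_{n+r}$.
\item[(2)] By induction on $t$, the element $\beta_{n+t,k}$ is the image of
$s_n$ under a $\CC$-linear map that depends only on $t$, $k$ and
$d_{n+1},\dots,d_{n+t+k}$. So $\lambda_{n+t+1}$ is the image of $s_n$ under a
linear map determined by the word $(d_{n+1},\dots,d_{n+t})$.
\end{enumerate}
Call $(d_{n+1},d_{n+2},\dots)$ the \emph{tail} at $n$. The tails are words in an
alphabet of some finite size $M$. For a finite word $w$, let $X(w)$ be the span
of those $s_n$ whose tail begins with $w$. We claim that at most $M^{\dim X(w)}$
distinct tails begin with $w$, and we use induction on $\dim X(w)$.

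Suppose that at least two tails begin with $w$. Let $v$ be the longest common
prefix of all such tails, so that $X(v)=X(w)$. At least two different letters
$d$ follow $v$. The linear map attached to $v$ in (2) sends $X(vd)$ onto the
line $\{\lambda:\lambda'=d\lambda\}$, and different letters give different
lines. Hence each $X(vd)$ is a proper subspace of $X(v)$, and the claim follows.

There are thus only finitely many tails, so two of them coincide. Hence there
are $p\ge1$ and $N\ge0$ with $d_{n+p}=d_n$ for all $n>N$. Suppose that $N\ge1$.
By (1) we have $s_{N+p\nu}=T^\nu s_N$ for $\nu\ge0$, with $T$ unitriangular.
Therefore $\lambda_{N+p\nu}$ is a polynomial in $\nu$. The polynomial
$\lambda_{N+p\nu}'-d_{N+p}\lambda_{N+p\nu}$ vanishes for all $\nu\ge1$, hence
also for $\nu=0$. This says that $d_N=d_{N+p}$, so $N$ can be lowered to $0$.
\end{proof}

\subsection{A commutator identity}\label{ssec:comm}

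Fix a period $p$. We work in a differential field $\KK\supset\CC((x))$ that has
constants $\CC$, contains an element $h$ with $h^p=\lambda_1\cdots\lambda_p$,
and contains a primitive of each of its elements. Such a field exists, since
adjoining algebraic elements or missing primitives creates no new constants.
Choose $u\in\KK$ with $u'=h$, and write $\partial=h^{-1}D=d/du$. Put
$$
B_n=h^{-n}A_n=(\partial-\rho_{n-1})\cdots(\partial-\rho_0),\qquad
\rho_n=\frac{b_n-nh'/h}{h}.
$$
Since $b_{n+p}-b_n=ph'/h$, the sequence $(\rho_n)$ has period $p$. With $S=B_p$
we therefore have $B_{n+p}=B_nS$. Consequently
\begin{equation}\label{eq:flag}
SV_n\subset V_{n-p},\qquad LV_n\subset V_{n+1}.
\end{equation}
We write $\ad_SX=SX-XS$.

\begin{Lemma}\label{lem:ad}
We have $\ad_S^{r+2}L=0$, and $h^r=P(u)$ for a polynomial $P$ of degree at most
$r+1$. If $\deg P=r+1$, then $(d_n)$ is constant.
\end{Lemma}

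\begin{proof}
In terms of $\partial$, the operator $S$ is monic of order $p$, and
$L=h^r\partial^r+\cdots$. Hence $\ad_S^NL$ has order at most $r+N(p-1)$, and its
coefficient at that order is $p^N\partial^N(h^r)$. By \eqref{eq:flag} it maps
$V_n$ into $V_{n+1-Np}$, so it annihilates $V_{Np-1}$. For $N=r+2$ the order is
at most $Np-2<\dim V_{Np-1}$. The operator is therefore zero, and
$\partial^{r+2}(h^r)=0$.

Suppose that $\deg P=r+1$, and put $q=(r+1)p-1$. Then a constant multiple $Y$ of
$\ad_S^{r+1}L$ is monic of order $q$ and maps $V_{n+q}$ into $V_n$. The
operators $B_nY$ and $B_{n+q}$ are monic of order $n+q$ and annihilate
$V_{n+q}$, so they are equal. Comparing this identity for $n$ and $n+1$ gives
$\rho_{n+q}=\rho_n$. As $p$ and $q$ are coprime, $(\rho_n)$ is constant, and
$d_n=h'/h$ for all $n$.
\end{proof}

\subsection{Expansion at infinity}\label{ssec:infty}

Let $\cF=\CC(\log u)((u^{-1/r}))$ be the field of formal series in descending
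powers of $u^{1/r}$ whose coefficients are rational functions of the symbol
$\log u$. It is a differential field for $\partial=d/du$, with constants $\CC$.
Every element of the subring $\cN=\CC((u^{-1/r}))[\log u]$ has a primitive in
$\cN$. Let $\deg\phi$ be the largest exponent of $u$ in $\phi\in\cF$, with
$\deg0=-\infty$. Then
\begin{equation}\label{eq:deg}
\deg\partial\phi\le\deg\phi-1,\qquad\text{with equality if }\deg\phi\ne0 .
\end{equation}

\begin{Lemma}\label{lem:embed}
There is a differential subfield of $\KK$ that contains $u$, $h$ and all
$b_n,\lambda_n$, and that embeds in $\cF$, as a differential field over
$\CC(u)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: dressing.}
Put $\bar\rho=(\rho_0+\dots+\rho_{p-1})/p$. Let $\tilde S,\tilde L$ be the
images of $S,L$ under the automorphism $\partial\mapsto\partial+\bar\rho$. Then
$\tilde S$ has no term in $\partial^{p-1}$. Since $\KK$ contains primitives,
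there is a formal pseudo-differential operator
$G=1+\sum_{i\ge1}\kappa_i\partial^{-i}$ over $\KK$ with
$\tilde S=G\partial^pG^{-1}$; this is the standard dressing, see \cite{Dickey}.

The operator $\hat L=G^{-1}\tilde LG$ satisfies
$\ad_{\partial^p}^{\,r+2}\hat L=0$. Write $X^{(i)}$ for the operator obtained
by applying $\partial^i$ to each coefficient of $X$. Then
$\ad_{\partial^p}X=\sum_{i\ge1}\binom piX^{(i)}\partial^{p-i}$. So if
$X^{(N)}\ne0$, then $\ad_{\partial^p}^NX$ has the same leading term as
$p^NX^{(N)}\partial^{N(p-1)}$. Hence $\hat L^{(r+2)}=0$: all coefficients of
$\hat L$ are polynomials in $u$.

The two top coefficients of $\hat L$ are those of
$\tilde L=(h(\partial+\bar\rho))^r$, namely $P$ and
$rP\bar\rho+\frac{r-1}2\partial P$. Thus $\bar\rho\in\CC(u)$, and both
$\tilde L$ and $\hat L$ have coefficients in $k_0=\CC(u,h)$.

\emph{Step 2: the $\kappa_i$ are iterated primitives.}
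Compare the coefficients of $\partial^{r-1-i}$ in $\tilde LG=G\hat L$. The terms
in $\kappa_{i+1}$ cancel. What remains expresses
$rP\,\partial\kappa_i+i(\partial P)\kappa_i$ as a differential polynomial in
$\kappa_1,\dots,\kappa_{i-1}$ over $k_0$. Since $P=h^r$, induction on $i$ gives
\begin{equation}\label{eq:prim}
\partial(h^i\kappa_i)\in k_0[\kappa_1,\dots,\kappa_{i-1}].
\end{equation}

\emph{Step 3: the embedding.}
All $r$-th roots of $P$ lie in $\CC((u^{-1/r}))$, so $k_0$ embeds in this
field. Put $k_i=k_0(\kappa_1,\dots,\kappa_i)$. Suppose that an embedding
$\iota$ of $k_{i-1}$ in $\cF$ has been found which sends $k_0$ and
$\kappa_1,\dots,\kappa_{i-1}$ into $\cN$. Let $t=h^i\kappa_i$. By
\eqref{eq:prim}, $\iota(\partial t)$ has a primitive $t^*\in\cN$.

If $t\in k_{i-1}$, then $\iota(t)-t^*$ is constant, so $\iota(t)\in\cN$.
Otherwise $\partial t$ has no primitive in $k_{i-1}$. Then $t$ and $t^*$ are
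transcendental over $k_{i-1}$ and $\iota(k_{i-1})$, because the trace of an
algebraic primitive would yield a primitive in the base field. So $t\mapsto t^*$
extends $\iota$. In this way $k=\bigcup_ik_i$ embeds in $\cF$.

\emph{Step 4: the field $k$ contains the chain.}
The coefficients of $\tilde S$ lie in $k$, hence so do those of $S$ and of
$A_p=h^pS$. By \eqref{eq:band}, the remainder of $A_nL$ on right division by
$A_n$ is $\lambda_nA_{n-1}$. So $A_{p-1},\dots,A_1$ also have coefficients in
$k$, and $b_0\in k$. Each $W_n/f^n$ is a differential polynomial in $b_0$.
Therefore all $\lambda_n$ and $b_n$ lie in $k$.
\end{proof}

\subsection{The period is one}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:ad} we may assume that $\deg P\le r$. We compute in $\cF$, by
Lemma~\ref{lem:embed}. Put $\tau=1-\deg h=1-(\deg P)/r\ge0$. By \eqref{eq:deg},
the derivation $D=h\partial$ lowers degrees by at least $\tau$, and by exactly
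$\tau$ on elements of nonzero degree. In particular $\deg d_n\le-\tau$.

\emph{Step 1: the number $\gamma=\deg b_0$ is positive.}
Otherwise all $b_n$ have degree at most $0$. Lemma~\ref{lem:chain}(b) then gives
$\deg\lambda_n\le-\tau$ for all $n$. This contradicts
$\deg(\lambda_1\cdots\lambda_p)=p\deg h=p(1-\tau)$. So $\gamma>0$, and all
$b_n$ have degree $\gamma$.

\emph{Step 2: a comparison.}
Write $(D+b_0)^r=\sum_kq_kD^k$. Then $\deg q_k\le(r-k)\gamma$, and $q_0=Lf/f$
has degree exactly $r\gamma$. Hence $\lambda_1=q_0'$ has degree $r\gamma-\tau$.

Let $\epsilon\le0$, and let $\bar{\mathbf b}$ be a sequence with
$\deg(b_j-\bar b_j)\le\epsilon-\tau$ for all $j$. By Lemma~\ref{lem:chain}(b),
$\Phi_n(\mathbf b)-\Phi_n(\bar{\mathbf b})$ is a sum of products with at most
$r$ factors and at least one differentiation. In each product one factor comes
from a difference $b_j-\bar b_j$, and the others have degree at most $\gamma$.
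Each product thus has degree at most $(r-1)\gamma+\epsilon-2\tau$. Therefore
\begin{equation}\label{eq:compare}
\deg\frac{\lambda_n-\Phi_n(\bar{\mathbf b})}{\lambda_1}
\le\epsilon-\gamma-\tau<\epsilon .
\end{equation}

\emph{Step 3: the leading term of $\lambda_n$.}
Take $\bar b_j=b_0$ and $\epsilon=0$. After the substitution $D\mapsto D+b_0$ in
\eqref{eq:expand}, $\Phi_n(\bar{\mathbf b})$ is the coefficient of $D^{n-1}$ in
$D^n(D+b_0)^r$. So
$$
\Phi_n(\bar{\mathbf b})=n\lambda_1+\sum_{k\ge1}\binom n{k+1}D^{k+1}(q_k),
$$
and the sum has degree at most $(r-1)\gamma-2\tau<\deg\lambda_1$. Together with
\eqref{eq:compare} this gives
$$
\lambda_n=n\lambda_1(1+\eta_n),\qquad\deg\eta_n<0,\qquad\eta_1=0 .
$$
Since $d_{n+p}=d_n$, the quotient $\lambda_{n+p}/\lambda_n$ is constant. Hence
$(1+\eta_{n+p})/(1+\eta_n)$ is a constant with leading term $1$, and
$\eta_{n+p}=\eta_n$.

\emph{Step 4: all $\eta_n$ vanish.}
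Suppose not, and put $\epsilon=\max_n\deg\eta_n<0$. Then
$d_n-d_1=\eta_n'/(1+\eta_n)$ has degree at most $\epsilon-\tau$. So
\eqref{eq:compare} applies to $\bar b_j=b_0+jd_1$. It gives
$$
\deg\bigl(n\eta_n-\Pi(n)\bigr)<\epsilon,\qquad
\Pi(n):=\Phi_n(\bar{\mathbf b})/\lambda_1-n .
$$
By Lemma~\ref{lem:chain}(c), $\Pi$ is a polynomial in $n$ with coefficients in
$\cF$. For $n\equiv1\pmod p$ we have $\eta_n=0$, and so $\deg\Pi(n)<\epsilon$.
The elements of degree less than $\epsilon$ form a vector space over $\CC$. By
Lagrange interpolation, $\deg\Pi(n)<\epsilon$ for every $n$. Then
$\deg\eta_n<\epsilon$ for every $n$, a contradiction.

Thus $\lambda_n=n\lambda_1$, and $d_n=d_1$.
\end{proof}

\section{The classification}\label{sec:class}

Let $r\ge2$. Consider a root $e$ of a polynomial $P$, of multiplicity $m$,
together with an exponent $\alpha\in\CC$. We call the pair \emph{admissible} if
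either $m\ge r$, or
\begin{equation}\label{eq:adm}
m=r-\frac rd\ \text{ for a divisor $d\ge2$ of $r$},\qquad
d\alpha\in\{0,1,\dots,d-1\}.
\end{equation}

\begin{Proposition}\label{prop:eval}
Let $u$ be a nonconstant solution of $(u')^r=P(u)$, where $P$ has degree $r+1$
and leading coefficient $C$. Let $f$ be a constant multiple of
$\prod_e(u-e)^{\alpha_e}$, the product being over the distinct roots of $P$.
Suppose that all pairs $(e,\alpha_e)$ are admissible, and put
$\sigma=r\sum_e\alpha_e$. Then
$$
W_n=f^n\Bigl(\frac{Cu'}{r^r}\Bigr)^{\binom n2}\prod_{i=0}^{n-1}i!\,(\sigma)_{ri}.
$$
\end{Proposition}

After proving this, we show that condition (ii) of Theorem~\ref{thm:main} leaves
only these functions and the Gaussian ones. Both arguments use the notation
$h=u'$, $\partial=d/du$, $\varphi=\partial f/f$ and
\begin{equation}\label{eq:calL}
\cL=f^{-1}Lf=\bigl(h(\partial+\varphi)\bigr)^r
=P\prod_{j=r-1}^{0}\Bigl(\partial+\varphi+\frac{j\,\partial P}{rP}\Bigr).
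\end{equation}
When $\varphi$ is a rational function of $u$, so are the coefficients of $\cL$.
They can then be expanded at any point of the $u$-line, with $h$ any branch of
$P^{1/r}$.

\subsection{The evaluation}

\begin{proof}[Proof of Proposition~\ref{prop:eval}]
Here $\varphi=\sum_e\alpha_e/(u-e)$, so $\cL u^k$ is a rational function of $u$
whose finite poles are among the roots of $P$. Let $e$ be a root and $t=u-e$. If
$m\ge r$, then $h(\partial+\varphi)$ does not lower the order in $t$, and there
is no pole.

Otherwise \eqref{eq:adm} holds. The primitive $y=\int dt/h$ is $t^{1/d}$ times a
unit of $\CC[[t]]$. Hence $\CC[[t]]=\CC[[y^d]]$ and $h\partial=d/dy$. The local
expansion of $f$ is $y^{d\alpha_e}$ times a unit of this ring. Since
$0\le d\alpha_e<d$, the space $f\,\CC[[t]]$ consists of all power series in $y$
whose exponents are congruent to $d\alpha_e$ modulo $d$. As $d$ divides $r$,
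this space is stable under $(d/dy)^r$. Again there is no pole.

So $\cL u^k$ is a polynomial. At infinity $\varphi=\sigma/(ru)+O(u^{-2})$ and
$h\sim C^{1/r}u^{1+1/r}$. Therefore
$$
\cL u^k=C\prod_{j=0}^{r-1}\Bigl(k+\frac{\sigma+j}r\Bigr)u^{k+1}+O(u^k)
=\frac{C}{r^r}\,(\sigma+rk)_r\,u^{k+1}+O(u^k),
$$
and Lemma~\ref{lem:wron} applies.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every row of Table~\ref{tab:list} satisfies the hypotheses of
Proposition~\ref{prop:eval}, which gives the first formula in \eqref{eq:main}.
For $F=x^ae^{x^2/2}$ with $a\in\{0,1\}$ we have
$$
(Fx^{2k})''=F\cdot\bigl(x^{2k+2}+(4k+2a+1)x^{2k}+(2k+a)(2k+a-1)x^{2k-2}\bigr),
$$
and the last term vanishes for $k=0$. Lemma~\ref{lem:wron} with $u=x^2$ gives
the second formula. Thus (iii) implies (i). By Theorem~\ref{thm:rigid}, (i)
implies (ii). It remains to deduce (iii) from (ii).

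\emph{Step 1: polynomial coefficients.}
Put $u=Lf/f$, so that $h=u'=\lambda_1\ne0$. Condition (ii) says that $d_n=h'/h$
for $n\le r+1$. For $n\le r+2$ we therefore have $A_n=h^nf\partial^nf^{-1}$,
and $V_n$ consists of $f$ times the polynomials in $u$ of degree less than $n$.
Since $LV_{k+1}\subset V_{k+2}$, the function $\cL u^k$ is a polynomial in $u$
of degree at most $k+1$ for $0\le k\le r$.

Write $\cL=\sum_{k=0}^rP_k\partial^k$. By induction on $k$, each $P_k$ is a
polynomial in $u$ of degree at most $k+1$. The top two coefficients are
$P_r=h^r=:P$ and $P_{r-1}=rP\varphi+\frac{r-1}2\partial P$. Consequently
$$
(u')^r=P(u),\qquad\varphi=R/P,\qquad\deg P\le r+1,\qquad\deg R\le r,
$$
for a polynomial $R$. Moreover $\cL$ maps $\CC[u]$ into itself, and $\cL1=u$.

\emph{Step 2: the roots of $P$.}
Let $e$ be a root of multiplicity $m$, and put $t=u-e$. If $\varphi$ had a pole
of order $k\ge2$ at $e$, then $\cL1$ would have the same leading term as
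$P\varphi^r$. Its order would be $m-rk\le1-r<0$, which is impossible. Hence
$$
\varphi=\varphi_0(u)+\sum_e\frac{\alpha_e}{u-e},\qquad\varphi_0\in\CC[u].
$$
Suppose that $m<r$, and put $d=r/(r-m)>1$. By \eqref{eq:calL}, with a constant
$C_e\ne0$,
$$
\cL t^k=C_e\prod_{j=0}^{r-1}\Bigl(k+\alpha_e-\frac jd\Bigr)\,t^{k-(r-m)}
+\text{higher powers of }t .
$$
There is no pole, so $d(k+\alpha_e)\in\{0,\dots,r-1\}$ for $0\le k<r-m$. If
$r-m=1$, then $d=r$. If $r-m\ge2$, then $d$ is a difference of two integers. In
both cases $d$ is an integer, and it divides $r=d(r-m)$. The cases $k=0$ and
$k=r-m-1$ give $d\alpha_e\in\{0,\dots,d-1\}$. So every pair $(e,\alpha_e)$ is
admissible. In particular, a simple root can occur only if $r=2$.

\emph{Step 3: the case $\deg P\le r$.}
If $\varphi_0=0$, then $h(\partial+\varphi)$ does not raise degrees at infinity,
which contradicts $\cL1=u$. So $\varphi_0\ne0$, and
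$1=\deg\cL1=\deg P+r\deg\varphi_0$. Hence $P$ is linear and $\varphi_0$ is a
nonzero constant. By Step~2, $r=2$ and $2\alpha_e\in\{0,1\}$. Now $u-e$ is a
multiple of the square of a linear function of $x$, and $f$ is a multiple of
$(u-e)^{\alpha_e}e^{\varphi_0u}$. This is the Gaussian case.

\emph{Step 4: the case $\deg P=r+1$.}
Here $\varphi_0=0$, and Proposition~\ref{prop:eval} applies to $f$. Since no
$W_n$ vanishes, $\sigma\notin\{0,-1,\dots\}$. If a root has multiplicity $r+1$,
we are in the first row of the table. If a root has multiplicity $r$, the other
root is simple, so $r=2$ and we are in the second row. Otherwise all roots
satisfy \eqref{eq:adm}, and adding the multiplicities gives
$$
\sum_e\Bigl(1-\frac1{d_e}\Bigr)=1+\frac1r,\qquad2\le d_e\mid r .
$$
Each term lies in $[\frac12,1)$, so there are two or three terms. Three terms
force $r=2$ and all $d_e=2$. Two terms give $1/d_1+1/d_2+1/r=1$ with
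$d_1,d_2\le r$. Then $(d_1,d_2,r)$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, up to
the order of $d_1$ and $d_2$. These are the multiplicities of the last four
rows.

An affine change of $u$ and a rescaling of $x$ bring $P$ to the form shown in
the table. Let $U$ be the solution of $(U')^r=P(U)$ listed there. The series $u$
converges, because its inverse function is a primitive of $P^{-1/r}$. At a
generic point, $u$ takes a value that is also taken by $U$ and is not a root of
$P$. The derivatives then differ by an $r$-th root of unity $\omega$. By
uniqueness for first-order equations, $u(x)=U(\omega x+\xi)$ for some $\xi$.
Finally, the admissible exponents give exactly the functions $F$ of the table.
\end{proof}

\section{The Euler polynomial family}\label{sec:euler}

The Taylor coefficients of $e^{tx}\sec^\sigma x$ are rescaled Euler polynomials
of order $\sigma$. For $t\ne0$ and generic $\sigma$ this function is not of
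product type for $r=2$, by Theorem~\ref{thm:main}. Its determinants at the
origin are nevertheless products.

\begin{Theorem}\label{thm:euler}
Let $\sum a_mx^m/m!=e^{tx}\sec^\sigma x$. For $n\ge1$, $\varepsilon\in\{0,1\}$
and $N=n+\varepsilon$,
$$
\det\bigl(a_{2i+j+\varepsilon}\bigr)_{0\le i,j<n}
=2^{\binom n2}\;t^{\lfloor N/2\rfloor}
\prod_{m=1}^{N-2}(t^2+m^2)^{\lfloor(N-m)/2\rfloor}\;
\prod_{i=0}^{n-1}i!\,(\sigma)_i .
$$
\end{Theorem}

The proof is by identification of factors \cite{Kr}, which is also the principle
of Han's divisor method. The variable is the new parameter $t$.

\begin{proof}
Both sides are polynomials in $t$ and $\sigma$, so we may assume that
$\sigma\notin\ZZ$.

\emph{Step 1: the leading term in $t$.}
Let $\Lambda$ be the linear functional with $\Lambda[e^{zx}]=\sec^\sigma x$, so
that $a_m=\Lambda[(z+t)^m]$. By the Andr\'eief identity, the determinant equals
$$
\frac1{n!}\,\Lambda^{\otimes n}\Bigl[\prod_k(z_k+t)^\varepsilon
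\prod_{k<l}(z_l-z_k)^2(z_k+z_l+2t)\Bigr].
$$
Its degree in $t$ is at most $\binom n2+\varepsilon n=\binom N2$. The
coefficient of $t^{\binom N2}$ is $2^{\binom n2}$ times the classical Hankel
determinant of $\sec^\sigma x$. We have
\begin{equation}\label{eq:tan}
D(\sec^\sigma x\,\tan^kx)=\sec^\sigma x\,\bigl((\sigma+k)\tan^{k+1}x+k\tan^{k-1}x\bigr),
\end{equation}
so Lemma~\ref{lem:wron} with $r=1$ shows that this Hankel determinant is
$\prod_{i<n}i!\,(\sigma)_i$.

\emph{Step 2: the zeros.}
Let $t=\pm\ii m$ with an integer $0\le m\le N-2$, and put
$\chi=\sec^{\sigma-m}x$. Then $e^{tx}\sec^\sigma x=\chi\cdot(1\pm\ii\tan x)^m$.
By \eqref{eq:tan} with $\sigma-m$ in place of $\sigma$, this equals $Q(D)\chi$
for a polynomial $Q$ of degree at most $m$.

Since $\chi$ is even, column $j$ of the matrix depends linearly on the even part
of $z^{j+\varepsilon}Q(z)$ alone. These even parts lie in the span of the
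$z^{2c}$ with $\varepsilon\le c\le(N-1+m)/2$. So the rank is at most
$\lfloor(N+1+m)/2\rfloor-\varepsilon=n-\lfloor(N-m)/2\rfloor$. Hence the
determinant vanishes at $t=\pm\ii m$ to order at least $\lfloor(N-m)/2\rfloor$.

These orders add up to
$\sum_{|m|\le N-2}\lfloor(N-|m|)/2\rfloor=\binom N2$, which is the degree.
\end{proof}

\section{The Wilson family}\label{sec:wilson}

In this section $a,b,c,d$ are parameters. The Wilson functional
$\cW_{a,b,c,d}$ integrates a polynomial in $y=x^2$ over $x>0$ against
$\prod_{e\in\{a,b,c,d\}}|\Gamma(e+\ii x)|^2/|\Gamma(2\ii x)|^2$, and it is
normalised by $\cW[1]=1$. For positive parameters, the total mass of this weight
is \cite[\S3.6]{AAR}
$$
2\pi\,\frac{\Gamma(a+b)\Gamma(a+c)\Gamma(a+d)\Gamma(b+c)\Gamma(b+d)\Gamma(c+d)}
{\Gamma(a+b+c+d)} .
$$
Multiplying the weight by $\phi_k(e)=\prod_{l<k}\bigl(y+(e+l)^2\bigr)$ replaces
the parameter $e$ by $e+k$. Hence
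\begin{equation}\label{eq:wmom}
\cW_{a,b,c,d}\bigl[\phi_i(a)\phi_m(d)\bigr]
=\frac{(a+b)_i(a+c)_i\,(b+d)_m(c+d)_m\,(a+d)_{i+m}}{(a+b+c+d)_{i+m}} .
\end{equation}
The moments are therefore rational in the parameters, which we now treat as
indeterminates.

\begin{Theorem}\label{thm:wilson}
Let $r\ge1$, and let the sequence be $w_{rk+j}=\cW_{a,b,c,d_j}[y^k]$ for
$k\ge0$ and $0\le j<r$. Write each index $0\le l<n$ as $l=rm+j$ with
$0\le j<r$, and put $\delta_l=d_j+m$. Then
$$
H_n^{[r]}=\prod_{0\le l<l'<n}(\delta_{l'}-\delta_l)
\prod_{i=0}^{n-1}(a+b)_i(a+c)_i(b+c)_i
\prod_{rm+j<n}\frac{(a+d_j)_m(b+d_j)_m(c+d_j)_m}{(a+b+c+d_j)_{m+n-1}} .
$$
\end{Theorem}

These $r$ functionals are the ones that define the multiple Wilson polynomials
of \cite{BCV}. That paper proves that the moment determinants are generically
nonzero, and records their values in the Jacobi--Pi\~neiro limit. The short
proof below reduces the Wilson case to that limiting determinant; the new point
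is the consequence for $H_n^{[r]}$.

\begin{proof}
The entry in row $i$ and column $l=rm+j$ is $\cW_{a,b,c,d_j}[y^i\cdot y^m]$.
Unitriangular row operations replace $y^i$ by $\phi_i(a)$. Unitriangular
operations among the columns with the same $j$ replace $y^m$ by $\phi_m(d_j)$.
By \eqref{eq:wmom} the entry becomes
$$
(a+b)_i(a+c)_i\cdot\frac{(a+d_j)_m(b+d_j)_m(c+d_j)_m}{(a+b+c+d_j)_m}\cdot
\frac{(a+\delta_l)_i}{(a+b+c+\delta_l)_i}.
$$
Remove the row and column factors. What is left is the Beta determinant
\cite[Theorem~4.1]{Han},
$$
\det\Bigl(\frac{(X_l)_i}{(X_l+B)_i}\Bigr)_{0\le i,l<n}
=\prod_{i=0}^{n-1}(B)_i\prod_{l<l'}(X_{l'}-X_l)\prod_{l=0}^{n-1}\frac1{(X_l+B)_{n-1}},
$$
at $X_l=a+\delta_l$ and $B=b+c$.
\end{proof}

\section{Corollaries: explicit evaluations}\label{sec:coro}

\subsection{Functions of product type, $r=2$}

The second formula in \eqref{eq:main}, at $x=c$, gives Theorems 5.1 and 6.1 of
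\cite{Han}. The second row of Table~\ref{tab:list} gives his Theorem~16.1 for
$a=0$ and $x=\arctan t$, and his Theorem~17.1 for $a=1$ and $x=\pi/4$.

For $f=(1+\sn)/\cn$ with $m=k^2$, the function $u=f^2$ satisfies
$(u')^2=u\bigl((1-m)(1+u^2)+2(1+m)u\bigr)$ and $u'(0)=2$.
Proposition~\ref{prop:eval} with $\sigma=1$ gives
$H_n^{[2]}=\bigl(\frac{1-m}2\bigr)^{\binom n2}\prod_{i<n}i!\,(2i)!$. This is
\cite[Theorem~19.1]{Han}.

\subsection{Functions of product type, $r=3,4,6$}

\begin{Corollary}[pseudo-factorials]\label{cor:pseudo}
Let $a_0=1$ and $a_{m+1}=(-1)^{m+1}\sum_k\binom mka_ka_{m-k}$. For
$\varepsilon\in\{0,1,2\}$,
$$
\det\bigl(a_{3i+j+\varepsilon}\bigr)_{0\le i,j<n}
=a_\varepsilon^{\,n}\;3^{\binom n2}\prod_{i=0}^{n-1}i!\,(\varepsilon+1)_{3i}.
$$
For $\varepsilon=0$ the values are $1,\ 18,\ 233280,\dots$
\end{Corollary}

\begin{proof}
The recurrence says that $f'(x)=-f(-x)^2$, whence $f(x)^3+f(-x)^3=2$ \cite{BF}.
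The function $u=f(-x)^3$ satisfies $(u')^3=27u^2(2-u)^2$ and $u'(0)=3$. Apply
Proposition~\ref{prop:eval} to $f=(2-u)^{1/3}$, $f'=-u^{2/3}$ and
$f''=-2u^{1/3}(2-u)^{2/3}$.
\end{proof}

\begin{Corollary}\label{cor:46}
Let $f(0)=1$ and $f'(0)=c$. Then
\begin{align*}
H_n^{[4]}&=(4c)^{\binom n2}\prod_{i=0}^{n-1}i!\,(4i)!&&\text{if }f''=2f^3,\\
H_n^{[6]}&=(3c)^{\binom n2}\prod_{i=0}^{n-1}i!\,(6i+1)!&&\text{if }f''=6f^2 .
\end{align*}
\end{Corollary}

\begin{proof}
In the first case take $u=f^4$, so that $(u')^4=4^4u^3(u+c^2-1)^2$. In the
second take $u=f^3$, so that $(u')^6=3^6u^4(4u+c^2-4)^3$. Then apply
Proposition~\ref{prop:eval}.
\end{proof}

\subsection{The Euler polynomial family}

In Theorem~\ref{thm:euler}, exactly $\lfloor N/2\rfloor$ columns consist of
terms of odd index. Dividing these columns by $t$ replaces $e^{tx}$ by
$\cosh tx+t^{-1}\sinh tx$, which tends to $1+x$ as $t\to0$.

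\begin{Corollary}\label{cor:secant}
For $f=(\cosh tx+t^{-1}\sinh tx)\sec^\sigma x$, the formula of
Theorem~\ref{thm:euler} holds without the factor $t^{\lfloor N/2\rfloor}$.
\end{Corollary}

At $t=0$ and $\sigma=s+1$, the cases $\varepsilon=0$ and $\varepsilon=1$ are
Theorems 12.1 and 13.1 of \cite{Han}. Next take $\sigma=1$ and $t=-\ii(2z-1)$ in
Theorem~\ref{thm:euler}, and replace $x$ by $\ii x/2$.

\begin{Corollary}
The Euler polynomials, defined by $\sum E_m(z)x^m/m!=2e^{zx}/(e^x+1)$, satisfy
$$
\det\bigl(E_{2i+j}(z)\bigr)_{0\le i,j<n}
=\Bigl(-\frac14\Bigr)^{\binom n2}\prod_{i=0}^{n-1}i!^2
\prod_{|m|\le n-2}(2z-1+m)^{\lfloor(n-|m|)/2\rfloor}.
$$
\end{Corollary}

\subsection{The Wilson family}

Write $\sec^\sigma x=\sum_kE^{(\sigma)}_{2k}x^{2k}/(2k)!$.

\begin{Corollary}\label{cor:secr}
Let $a_{rk+j}=E^{(\sigma_j)}_{2k}$ for $0\le j<r$, and put
$\sigma^*_{rm+j}=\sigma_j+2m$. Then
$$
H_n^{[r]}=\prod_{0\le l<l'<n}(\sigma^*_{l'}-\sigma^*_l)\;
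\prod_{i=0}^{n-1}(2i-1)!!\;\prod_{rm+j<n}(\sigma_j)_{2m}.
$$
\end{Corollary}

\begin{proof}
Take $a=0$, $b=\frac12$, $d=\sigma/2$ and let $c\to\infty$. By \eqref{eq:wmom},
$\cW[\phi_m(d)]\to4^{-m}(\sigma)_{2m}$. On the other hand
$\prod_{l<m}\bigl(D^2+(\sigma+2l)^2\bigr)\sec^\sigma x
=(\sigma)_{2m}\sec^{\sigma+2m}x$. Hence $4^k\cW[y^k]\to E^{(\sigma)}_{2k}$, and
we pass to the limit in Theorem~\ref{thm:wilson}.
\end{proof}

For $r=2$ this is the determinant of \cite[Proposition~7.1]{Han}. For $r\ge3$
and generic $\sigma_j$ the sequence lies outside the Beta family, since it is
not constant and begins with $1,1,1$.

Two further families of \cite{Han} are specialisations of
Theorem~\ref{thm:wilson}. With $a+b=\frac12$ and $d_j=s_j+\frac12-c$, we have
$c^{-2k}\cW[y^k]\to(-1)^k(\frac12)_k/(s_j+1)_k$ as $c\to\infty$. For $r=2$ these
are the Bessel moments of \cite[Theorem~23.1]{Han}. By \cite[\S18]{Han}, the
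coefficients of $(1+x)\,x/\sin x$ are
$a_{2k+j}=4^k\cW_{1/2,1/2,1/2,j/2}[y^k]$. So the determinant of
\cite[Theorem~18.1]{Han} is
$$
H_n^{[2]}=2^{\binom n2}\prod_{i=0}^{n-1}i!^4
\prod_{2m+j<n}\frac{4^m\bigl(\frac{1+j}2\bigr)_m^3}{\bigl(\frac{3+j}2\bigr)_{m+n-1}}
=1,\ \frac23,\ \frac{1024}{4725},\ \dots
$$

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} gives the criterion sought in \cite[Problem~30.1]{Han}
for product formulas that hold at every point of expansion. It does not classify
formulas that hold at one point only, such as those of
Sections~\ref{sec:euler} and~\ref{sec:wilson}, or Han's algebraic and
multiplicative Bessel evaluations. As noted in the introduction, a
classification of those needs some other parameter. Two questions seem natural.

\begin{Problem}
For which $f$ does $H_n^{[r]}(e^{tx}f)$ split, for every $n$, into linear
factors in $t$ whose roots lie in finitely many arithmetic progressions?
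Theorem~\ref{thm:euler} gives such an $f$ for $r=2$.
\end{Problem}

\begin{Problem}
Does Theorem~\ref{thm:rigid} remain true if the product formula is assumed only
for the orders $n$ in an arithmetic progression?
\end{Problem}

\end{document}
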